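\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\error}{\mathsf{error}}
\newcommand{\opt}{\mathsf{opt}}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the $\sqrt n$ threshold for\\ forecast aggregation with additional queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frongillo, Monroe, Neyman and Waggoner studied a principal who may ask $n$ experts about one another's forecasts.
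Their main theorem bounds the best worst-case error of linear rules with agent and order complexity $d$: it is $1-\Theta(d^2/n)$ for $d=o(\sqrt n)$, stays away from $0$ and $1$ for $d=\Theta(\sqrt n)$, and is $O(e^{-4d/\sqrt n})$ for $d=\omega(\sqrt n)$.

We give a short proof of all three statements.
If the best error is written as $1/\cosh^2\theta(d)$, then $\theta(rd)\ge r\,\theta(d)$.
This one inequality carries an upper bound on error from $d=1$ to every larger order, and carries a lower bound, obtained by a known orthogonality argument, from $d\approx\sqrt n$ to every smaller order.
The proof needs no symmetrization, equioscillation, Markov brothers' inequality or interpolation.
\end{abstract}

\section{Introduction}

A principal who combines the forecasts of several experts rarely knows how their information overlaps.
Robust aggregation~\cite{ABS18,NR22} seeks guarantees that hold whatever the overlap may be, and the forecasts alone turn out to support only weak ones.
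Frongillo, Monroe, Neyman and Waggoner~\cite{FMNW25} proposed letting the principal ask further questions, such as what one expert expects another to say.
Their main theorem describes how the error falls as these questions become deeper.

Their proof first reduces to deterministic, symmetric rules and then to a problem about univariate polynomials.
It solves a continuous version of that problem with an equioscillation theorem, and returns to the discrete version with the Markov brothers' inequality.
We show that these steps can be replaced by one operation on rules, which is already visible at depth two.

\begin{example}\label{ex:double}
Each nonempty group $T$ of experts shares an independent mean-zero signal $X_T$, and the principal wants $Y=\sum_T X_T$.
The forecast $Y_i$ of expert $i$ is the sum of the signals that $i$ sees.
The estimate $A=\frac{2}{n+1}\sum_i Y_i$ leaves the residual $Y-A=\sum_T h(T)X_T$, where $h(T)=1-\frac{2|T|}{n+1}$.
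These weights are at most $\eps=\frac{n-1}{n+1}$ in magnitude, so the unexplained fraction of the variance is at most $\eps^2\approx 1-\frac4n$.

If the experts also predict each other's forecasts, the principal can replace $h$ by $(2h^2-\eps^2)/(2-\eps^2)$.
The new weights are at most $\eps^2/(2-\eps^2)$ in magnitude, and the unexplained fraction drops to about $1-\frac{16}{n}$.
Doubling the depth has quadrupled the gain.
\end{example}

The same substitution amplifies any linear rule, wherever it came from.
This suggests the question that guides the paper.
\begin{quote}
\textbf{Question:} \emph{How much of the tradeoff between depth and error follows from amplification alone?}
\end{quote}

\subsection{Results}

Amplification determines the whole theorem from two estimates, one at $d=1$ and one at $d\approx\sqrt n$.
In \S~\ref{sec:approx} we prove the main theorem of~\cite{FMNW25} in the following form.

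\begin{theorem*}[Informal]
Under agent and order complexity $d<n$, the best error of a linear rule is $1/\cosh^2\theta$, where $\theta\ge 2d/\sqrt n$ always, and $\theta=O(d/\sqrt n)$ whenever $d=O(\sqrt n)$.
\end{theorem*}

Amplifying the first rule of Example~\ref{ex:double} gives the first bound.
For the second, a shallow rule that was too good could be amplified into a nearly perfect rule of order about $\sqrt n$, and a short orthogonality argument shows that none exists.
The only outside result used is the central limit theorem for fair coin flips.

The argument also covers a range that the original proof misses.
The lower bound in~\cite{FMNW25} rests on a factor $1-d^2/(n-1)$, so it gives no information once $d^2\ge n-1$; ours handles every constant multiple of $\sqrt n$.
Separately, we observe in \S~\ref{sec:discussion} that nonlinear rules cannot do better than linear ones.

\subsection{Related work}

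The query framework, the theorem, and the intersection queries used in Lemma~\ref{lem:poly} are from~\cite{FMNW25}, and the information model goes back to~\cite{SPU16}.
As~\cite{FMNW25} note, their polynomial problem and the tools they apply to it appear in the work of Linial and Nisan~\cite{LN90} on approximate inclusion-exclusion.
Tracking the degree of a polynomial query by query is the polynomial method of~\cite{BBCMW01}.

The polynomial problem is essentially that of approximating the OR function~\cite{NS94,KLS96,BCWZ99}.
Lower bounds for error close to $1$ are usually proved by passing to one variable and then using either the Markov brothers' inequality~\cite{LN90,NS94} or a dual witness built by interpolation at squares~\cite{Spa08,BT13}.
Bogdanov, Mande, Thaler and Williamson~\cite[Theorem~1.1]{BMTW19} found a much simpler witness, and our Lemma~\ref{lem:anchor} is their argument, reproduced in full.
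Their bound never exceeds $1/2$, so it does not by itself give the regime $d=o(\sqrt n)$.

Composing with a Chebyshev polynomial, as we do in Lemma~\ref{lem:amplify}, is also a standard device; it is the polynomial counterpart of amplitude amplification~\cite{BHMT02}.
Our contribution is to use it in both directions.
It supplies the upper bound, and it turns the witness of~\cite{BMTW19} into a lower bound of the right order for small $d$, so that this regime needs no separate machinery.

\section{Preliminaries}

\subsection{Partial information model}

The experts are indexed by $[n]=\{1,\dots,n\}$.
A prior $\D$ specifies independent signals $X_T$, one for each $T\subseteq[n]$, with mean zero and finite variance.
We take $X_\emptyset=0$ and require some signal to have positive variance.
Expert $i$ knows $\D$ and sees $\cS_i=\{X_T: i\in T\}$.
The principal, who does not know $\D$, outputs an estimate $A$ of $Y=\sum_T X_T$ and is judged by
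\[
\error(A)=\sup_{\D}\frac{\E[(Y-A)^2]}{\Var(Y)} .
\]

\subsection{Linear aggregation rules}

\begin{definition}[\cite{FMNW25}]
A \emph{linear aggregation rule} is given by a finite directed acyclic graph whose only sink is $Y$ and whose other nodes are \emph{queries}.
Each query $Q$ is put to one expert $i$ and has the form
\[
Q=\E\Big[\sum_{Q'\in N(Q)}\alpha_{Q,Q'}\,Q' \;\Big|\; \cS_i\Big],
\]
where $N(Q)$ is the set of out-neighbors of $Q$.
The output is $A=\sum_Q\beta_Q Q$, summed over the queries.
The $\alpha$'s and $\beta$'s are constants.
A \emph{randomized} rule draws such a rule independently of the signals.
\end{definition}

The \emph{order} of a query is the number of edges in a longest path from it to $Y$.
A rule has \emph{order complexity} at most $d$ if all its queries have order at most $d$.
It has \emph{agent complexity} at most $d$ if, for each query $Q$, the queries reachable from $Q$ (including $Q$) are put to at most $d$ experts.\footnote{Like the proofs in~\cite{FMNW25}, we measure complexity in the graph that expresses the queries linearly. Their definition allows any graph that elicits the queries. Proposition~\ref{prop:nonlinear} shows that the optimal error is the same either way.}
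We write $\opt(d)$ for the least error of a randomized linear rule whose agent and order complexity are always at most $d$.

\subsection{Polynomials}

For $S\subseteq[n]$, let $x_S(T)$ be $1$ if $S\subseteq T$ and $0$ otherwise, and abbreviate $x_i=x_{\{i\}}$.
A real function on the subsets of $[n]$ has \emph{degree at most $d$} if it is a linear combination of the $x_S$ with $|S|\le d$.
Since $x_Sx_{S'}=x_{S\cup S'}$, the degree of a product is at most the sum of the degrees.
Define
\[
\|h\|=\max_{T\ne\emptyset}|h(T)|,\qquad
\cH_d=\{h:\deg h\le d,\ h(\emptyset)=1\},\qquad
\eps(d)=\min_{h\in\cH_d}\|h\| .
\]
The minimum exists by compactness, and $h\equiv1$ shows that $\eps(d)\le1$.

\section{Approximate aggregation}\label{sec:approx}

We now state the theorem.

\begin{theorem}[{\cite[Theorem~4]{FMNW25}}]\label{thm:main}
Let $1\le d<n$, where $d$ may depend on $n$.
\begin{itemize}
\item If $d=o(\sqrt n)$, then $\opt(d)=1-\Theta(d^2/n)$.
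\item If $d=\Theta(\sqrt n)$, then $0<\liminf_{n\to\infty}\opt(d)\le\limsup_{n\to\infty}\opt(d)<1$.
\item If $d=\omega(\sqrt n)$, then $\opt(d)=O(e^{-4d/\sqrt n})$. In fact, $\opt(d)\le4e^{-4d/\sqrt n}$ for every $d$.
\end{itemize}
\end{theorem}

The second item is written in~\cite{FMNW25} as $\lim\opt(d)\in(0,1)$.
It must be read as above, because the limit need not exist when $d/\sqrt n$ oscillates (see \S~\ref{sec:sharp}).
The proof consists of three lemmas and a short calculation.

\subsection{From rules to polynomials}

Taking an expert's expectation multiplies the weights on the signals by one variable, so order corresponds to degree.

\begin{lemma}\label{lem:poly}
$\opt(d)=\eps(d)^2$.
\end{lemma}

\begin{proof}
Write $X[h]=\sum_Th(T)X_T$. Then $Y=X[1]$, and since the signals are independent with mean zero,
\[
\E\big[X[h]\mid\cS_i\big]=X[x_ih].
\]
By induction, a query of order $k$ equals $X[u]$ for some $u$ with $\deg u\le k$ and $u(\emptyset)=0$.
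So a rule of order complexity at most $d$ has $Y-A=X[h]$ for some $h\in\cH_d$.

Conversely, any $h\in\cH_d$ has the form $1-\sum_{1\le|S|\le d}\beta_Sx_S$.
For each such $S$, pick $i\in S$ and ask expert $i$ for the expectation of $X[x_{S\setminus\{i\}}]$, which is $Y$ or another of these queries.
The answer is $X[x_S]$, and its only path to $Y$ has $|S|$ edges and involves only the experts in $S$.
Thus $A=\sum_S\beta_SX[x_S]$ has agent and order complexity at most $d$, and $Y-A=X[h]$.

For a randomized rule, $h$ is random and $\E[(Y-A)^2]=\sum_T\E[h(T)^2]\Var(X_T)$.
The variances are arbitrary and sum to $\Var(Y)$, so $\error(A)=\max_{T\neq\emptyset}\E[h(T)^2]$.
If this is finite, then $\E h\in\cH_d$ and $\error(A)\ge\|\E h\|^2\ge\eps(d)^2$.
A deterministic rule with an optimal $h$ gives equality.
\end{proof}

\subsection{A lower bound from orthogonality}

The next lemma is the argument of~\cite{BMTW19}. Let $B$ be the number of heads in $n$ fair coin flips.

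\begin{lemma}\label{lem:anchor}
If $d<n$, then $\eps(d)\ge\Pr\big[B<\frac{n-d}{2}\big]>0$.
\end{lemma}

\begin{proof}
The function $\chi_S(T)=(-1)^{|S\cap T|}=\prod_{i\in S}(1-2x_i(T))$ has degree at most $|S|$, and $\sum_T\chi_S(T)\chi_{S'}(T)$ is $2^n$ if $S=S'$ and $0$ otherwise.
Let $\cF=\{S:|S|<\frac{n-d}2\}$, which contains $\emptyset$, and let $g=\sum_{S\in\cF}\chi_S$. Then
\[
g(\emptyset)=|\cF|\qquad\text{and}\qquad\sum_Tg(T)^2=2^n|\cF| .
\]
If $|S|<n$, then $\sum_T(-1)^{|T|}x_S(T)=0$, since toggling a fixed $i\notin S$ pairs off the terms.
For $h\in\cH_d$, the product $hg^2$ has degree less than $n$, so $\sum_T(-1)^{|T|}h(T)g(T)^2=0$.
Isolating the term $T=\emptyset$ gives
\[
|\cF|^2\le\sum_{T\ne\emptyset}|h(T)|\,g(T)^2\le\|h\|\cdot2^n|\cF| .
\]
Hence $\|h\|\ge|\cF|/2^n=\Pr[B<\frac{n-d}2]$.
\end{proof}

\subsection{Amplification}

For $d<n$ we now know that $0<\eps(d)\le1$, so we can define $\theta(d)\ge0$ by
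\[
\cosh\theta(d)=1/\eps(d).
\]

\begin{lemma}\label{lem:amplify}
If $r$ and $d$ are positive integers with $rd<n$, then $\theta(rd)\ge r\,\theta(d)$.
\end{lemma}

\begin{proof}
The Chebyshev polynomials are given by $C_0=1$, $C_1=y$ and $C_{r+1}=2yC_r-C_{r-1}$.
By induction, $C_r$ has degree $r$, $C_r(\cos\phi)=\cos r\phi$, and $C_r(\cosh\phi)=\cosh r\phi$.
Take $h\in\cH_d$ with $\|h\|=\eps(d)$ and put $u=C_r(h/\eps(d))$.
Then $\deg u\le rd$.
The cosine identity gives $\|u\|\le1$, and the hyperbolic one gives $u(\emptyset)=\cosh(r\theta(d))$.
So $u/u(\emptyset)\in\cH_{rd}$ shows that $\eps(rd)\le1/\cosh(r\theta(d))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\emph{Upward from order one.}
The function $h(T)=1-\frac{2|T|}{n+1}$ lies in $\cH_1$, so $\eps(1)\le\frac{n-1}{n+1}$. Therefore
\[
\frac{\theta(1)}2\ge\tanh\frac{\theta(1)}2=\sqrt{\frac{1-\eps(1)}{1+\eps(1)}}\ge\frac1{\sqrt n},
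\]
and Lemma~\ref{lem:amplify} gives
\begin{equation}\label{eq:up}
\theta(d)\ge d\,\theta(1)\ge\frac{2d}{\sqrt n}\qquad\text{for all }d<n .
\end{equation}

\emph{Downward from order $\sqrt n$.}
Fix $K>0$, let $n$ be large, and suppose $d\le K\sqrt n$.
Put $r=\lfloor K\sqrt n/d\rfloor$, so that $r\ge K\sqrt n/(2d)$ and $rd\le K\sqrt n<n$.
By Lemma~\ref{lem:anchor} and the central limit theorem,
\[
\eps(rd)\ge\Pr\Big[B<\frac{n-K\sqrt n}2\Big]\longrightarrow\Phi(-K)>0,
\]
where $\Phi$ is the standard normal distribution function.
Hence $\theta(rd)\le M$ for a constant $M$ depending only on $K$, and Lemma~\ref{lem:amplify} gives
\begin{equation}\label{eq:down}
\theta(d)\le\frac Mr\le\frac{2M}{K}\cdot\frac d{\sqrt n}\qquad\text{for all }d\le K\sqrt n .
\end{equation}

\emph{The three regimes.}
By Lemma~\ref{lem:poly}, $\opt(d)=1/\cosh^2\theta(d)=1-\tanh^2\theta(d)$.
By~\eqref{eq:up} and~\eqref{eq:down}, $\theta(d)=\Theta(d/\sqrt n)$ whenever $d=O(\sqrt n)$.
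If $d=o(\sqrt n)$, then $\theta(d)\to0$, so $\tanh^2\theta(d)=\Theta(d^2/n)$.
If $d=\Theta(\sqrt n)$, then $\theta(d)$ eventually lies between two positive constants, so $\opt(d)$ stays away from $0$ and $1$.
Finally, for every $d<n$, \eqref{eq:up} gives $\opt(d)\le4e^{-2\theta(d)}\le4e^{-4d/\sqrt n}$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The proof of Theorem~\ref{thm:main} is complete. We close with some remarks on its scope.

\subsection{Beyond linear rules}

The framework of~\cite{FMNW25} also allows general \emph{DAG-elicitable} rules.
There, a query $Q$ put to expert $i$ is the unique report $a$ that maximizes $\E[\pi_Q(a,N(Q))\mid\cS_i]$ for some payment function $\pi_Q$, and the output is any function of the queries.
This extra freedom does not help, even when agent complexity is unrestricted.

\begin{proposition}\label{prop:nonlinear}
Every randomized DAG-elicitable rule of order complexity at most $d$ has error at least $\opt(d)$.
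\end{proposition}

Theorem~\ref{thm:main} therefore holds without the restriction to linear rules. The proof is in Appendix~\ref{app:proofs}.

\subsection{Sharpness in the three regimes}\label{sec:sharp}

\paragraph{Small $d$.}
The shorter argument loses nothing in the leading constant.
Take $K=2$ above. Since $\Phi(-2)>1/44$ and $\cosh(9/2)>44$, we may take $M=9/2$.
For $d=o(\sqrt n)$ we have $r\sim2\sqrt n/d$, so $(1-\opt(d))\,n/d^2$ lies asymptotically between $4$ and $81/16$.
The bounds in~\cite{FMNW25} place it between $4$ and $6$.

\paragraph{The threshold.}
If $d\le\sqrt n/10$, Lemmas~\ref{lem:poly} and~\ref{lem:anchor} give $\opt(d)\ge\Phi(-0.1)^2-o(1)$, which eventually exceeds $0.2$.
If $d\ge\sqrt n$, then~\eqref{eq:up} gives $\opt(d)\le1/\cosh^22<0.1$.
So $\opt(d)$ has no limit when $d$ alternates between $\lfloor\sqrt n/10\rfloor$ and $\lceil\sqrt n\rceil$.
Neither our argument nor that of~\cite{FMNW25} decides whether it converges when $d/\sqrt n$ tends to a positive constant.

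\paragraph{Large $d$.}
Lemma~\ref{lem:anchor} also recovers the fact, shown in~\cite{FMNW25}, that $\opt(d)>0$ for all $d<n$.
More can be read off from the literature.
Up to a factor of $2$, $\eps(d)$ is the least uniform error of a degree-$d$ approximation to OR on $n$ bits, which is $e^{-\Theta(d^2/n)}$ for $\sqrt n\le d<n$~\cite{KLS96,BCWZ99}.
By Lemma~\ref{lem:poly}, this is also the true rate of $\opt(d)$ in the third regime.

\appendix

\section{Omitted proofs}\label{app:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:nonlinear}]
We first fix a hard prior.
Let $v$ range over the probability vectors on the nonempty subsets of $[n]$, and let $h$ range over $\cH_d$.
The function $\sum_Tv_Th(T)^2$ is continuous, linear in $v$ and convex in $h$.
Both domains are convex and the first is compact, so the minimax theorem~\cite{Sio58} gives
\[
\max_v\inf_{h}\sum_Tv_Th(T)^2=\inf_{h}\max_v\sum_Tv_Th(T)^2=\eps(d)^2 .
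\]
Take a maximizing $v$ and let each $X_T$ be Gaussian with mean zero and variance $v_T$, so that $\Var(Y)=1$.

Write $I_S=X[x_S]$, so that $I_\emptyset=Y$.
We show by induction on $k$ that, under this prior, a query $Q$ of order $k$ is a function of $(I_S)_{1\le|S|\le k}$.
Suppose $Q$ is put to expert $i$.
Each out-neighbor of $Q$ is $Y$ or a query of smaller order, and so is a function of $(I_S)_{|S|\le k-1}$.
Decompose
\[
I_S=I_{S\cup\{i\}}+X[(1-x_i)x_S].
\]
The first summands are determined by $\cS_i$, and the second summands are jointly independent of $\cS_i$.
Hence the conditional law of the out-neighbors given $\cS_i$ depends only on $(I_{S\cup\{i\}})_{|S|\le k-1}$.
The same is then true of the expected payment for each report, and therefore of its unique maximizer $Q$.

Once the rule's random choice is fixed, its output is thus a function of $(I_S)_{1\le|S|\le d}$.
Among such functions, the conditional expectation of $Y$ has the least squared loss.
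The variables are centered and jointly Gaussian, so this conditional expectation is a linear combination $\sum_{1\le|S|\le d}\beta_SI_S$.
Its residual is $X[h]$ for some $h\in\cH_d$, and its loss is $\sum_Tv_Th(T)^2\ge\eps(d)^2=\opt(d)$.
Averaging over the random choice completes the proof.
\end{proof}

\end{document}
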